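\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ox}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ar}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The first line of the Bockstein spectral sequence]
{The first line of the Bockstein spectral sequence by way of a torsion point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 55T99; Secondary 55Q45}

\begin{abstract}
Kato and Shimomura studied the chromatic $E_1$-term $\Ext^1M^1_{n-1}$ for $p>2$ and $n>3$ using Steenrod operations and long Massey products. We determine this module, in the same generality, from one matrix identity and one torsion point of the formal group. Some of the lengths of the cyclic summands in their statement turn out to be incorrect. We correct these and reprove all the others.
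\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. The chromatic spectral sequence of Miller, Ravenel and Wilson \cite{mrw} converges to the Adams--Novikov $E_2$-term of the $p$-local sphere. Its $n$th column is reached from the cohomology of the $n$th Morava stabilizer algebra through $n$ Bockstein spectral sequences. The first of these computes the cohomology of the comodule $M^1_{n-1}$.

The group $\Ext^0M^1_{n-1}$ was found in \cite{mrw}. For the higher groups at $n=2$ see Shimomura and Tamura \cite{st} and the recent account of Peterson and VanKoughnett \cite{pv}. The group $\Ext^1M^1_{n-1}$ is treated in \cite{s,ss} for $n=3$, and by Kato and Shimomura \cite{ks} for $n>3$. This paper gives a simpler computation for $n>3$. The main theorem of \cite{ks} is not correct as stated, and what we prove is its corrected form. Remark \ref{compare} lists the differences.

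Fix $n>3$, and write
$$m=n-1,\qquad u=v_m,\qquad v=v_n .$$
Let $E(n)$ be the Johnson--Wilson spectrum and $I_m=(p,v_1,\dots,v_{m-1})$. All Ext groups are taken over the Hopf algebroid
$$(A,\Gamma)=(E(n)_*/I_m,\ E(n)_*E(n)/I_m),\qquad A=\Fp[u,v^{\pm1}].$$
Put $K(n)_*=A/(u)$ and $B=M^1_{n-1}=u^{-1}A/A$. The exact sequence
$$0\to K(n)_*\ar{1/u}B\ar{u}B\to0$$
has a connecting homomorphism $\delta\colon\Ext^qB\to\Ext^{q+1}K(n)_*$.

With $C(a,b)=((a+b)^p-a^p-b^p)/p$, the standard cobar cocycles are
\begin{align*}
h_j&=t_1^{p^j},& g_j&=(t_1\ox t_2+\tfrac12t_1^2\ox t_1^p)^{p^j},\\
b_j&=C(h_j\ox1,1\ox h_j),& k_j&=(t_2\ox t_1^p+\tfrac12t_1\ox t_1^{2p})^{p^j}.
\end{align*}
The only cohomology computation that we assume is the following one of Ravenel, which is also the starting point of \cite{ks}.

\begin{theorem}[{\cite{r}, \cite[\S6.3]{book}}]\label{E1}
We have $\Ext^0K(n)_*=K(n)_*$. A $K(n)_*$-basis of $\Ext^1K(n)_*$ consists of the $h_j$ $(0\le j<n)$ and a class $\zeta_n$ of internal degree zero. A $K(n)_*$-basis of $\Ext^2K(n)_*$ consists of
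$$h_j\ox\zeta_n,\ b_j,\ g_j,\ k_j\quad(0\le j<n),\qquad h_i\ox h_j\quad(0\le i<j<n,\ j-i\ne1,m).$$
\end{theorem}

Let $\nu$ be the $p$-adic valuation, and let $[i]\in\{0,\dots,m-1\}$ be the residue of $i$ modulo $m$. Put
$$e(i)=\frac{p^i-1}{p-1},\qquad \ep=\frac1{1-p}=1+p+p^2+\cdots .$$
As in \cite{mrw}, let $a_0=1$ and $a_i=pa_{i-1}$, except that $a_i=pa_{i-1}+p-1$ when $i>1$ and $[i]=1$. We also put
$$\lambda_0=v^{-1}h_m,\qquad \lambda_i=v^{-p^{i-1}}h_{[i-1]}\quad(i>0).$$
For $1\le a\le\infty$, let $L_a\langle z\rangle$ be the $u$-torsion $\Fp[u]$-module with $\Fp$-basis $z/u^k$, where $k$ runs over the integers with $1\le k\le a$. The zeroth line will be recovered along the way.

\begin{theorem}[{\cite[Th.~5.10]{mrw}}]\label{H0}
We have $\Ext^0B\cong L_\infty\langle1\rangle\oplus\bigoplus_{s\ne0}L_{a_{\nu(s)}}\langle v^s\rangle$. The image of $\delta$ in $\Ext^1K(n)_*$ is spanned by the $v^s\lambda_{\nu(s)}$ with $s\neq0$.
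\end{theorem}

The remaining $\Fp$-basis elements of $\Ext^1K(n)_*$ form a basis of $\operatorname{Coker}\delta$. They are the $n+1$ elements
\begin{equation}\label{perm}
\zeta_n,\quad h_0,\ \dots,\ h_{m-1},\quad v^{e(m-1)}h_{m-1}
\end{equation}
and the elements $z$ in the two tables below. The tables attach to each $z$ a length $a(z)$ and a target $w(z)$.

In the first table $s$ is a nonzero integer and $i=\nu(s)$, except in (B), where $r\in\Z$ and $i\ge0$ are arbitrary. In (GB) we require $s/p^i\not\equiv-1 \bmod p$. In (H) we require $0\le j<m$ and $j\ne[i],[i-1]$, and also $j\ne[i-2]$ if $i>1$.
{\small
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l|l}
&z&\text{case}&a(z)&w(z)\\\hline
\mathrm{(Z)}&v^s\zeta_n&&a_i&v^s\lambda_i\ox\zeta_n\\\hline
\mathrm{(H)}&v^sh_j&&a_i&v^s\lambda_i\ox h_j\\\hline
\mathrm{(B)}&v^{rp^{i+1}}\lambda_i&i=0&p-1&v^{(r-1)p}b_m\\
&&i>0&(p-1)a_i&v^{(rp-1)p^i}b_{[i-1]}\\\hline
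\mathrm{(GB)}&v^sh_{[i]}&i=0&2&v^{s-p-1}g_m\\
&&[i]\ne0&2a_i&v^{s-2p^{i-1}}g_{[i-1]}\\
&&i>0,\ [i]=0&2a_i-p+1&v^{s-2p^{i-1}}g_{m-1}\\\hline
\mathrm{(K)}&v^sh_{[i-1]}&i=1&p+1&v^{s-2p}k_m\\
&&i>1,\ [i]\ne1&a_i+a_{i-1}&v^{s-p^{i-1}-p^{i-2}}k_{[i-2]}\\
&&i>1,\ [i]=1&a_i+a_{i-1}-p&v^{s-p^{i-1}-p^{i-2}+1}h_{m-1}\ox h_0\\\hline
\mathrm{(G)}&v^sh_{[i-2]}&i>1&(p+1)a_{i-1}&v^{s-p^{i-1}-p^{i-2}}g_{[i-2]}
\end{array}$$}

The second table concerns $z=v^sh_{m-1}$ with $p\nmid s$ and $s\ne e(m-1)$. If $s\equiv e(m-1)\bmod p^m$, we say that $s$ has \emph{type $\theta$} and put $l=\nu(s-e(m-1))$. Otherwise $s$ has \emph{type $\xi$}, and $l=\nu(s-\ep)$.
{\small
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
&\text{case}&a(z)&w(z)\\\hline
\mathrm{(E0)}&l=0&2&v^{s-2}k_{m-1}\\
\mathrm{(E1)}&[l]\ne0,m-1&a_l&v^s\lambda_l\ox h_{m-1}\\
\mathrm{(E2)}&l=m-1&2a_l&v^{s-2p^{m-2}}g_{m-2}\\
\mathrm{(E3)}&l=m;\text{ or type }\xi,\ l>m,\ [l]=0&a_l+1&v^{s-p^{l-1}-1}g_{m-1}\\
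\mathrm{(E4)}&\text{type }\theta,\ l>m,\ [l]=m-1&a_l+p^{m-1}&v^{s-p^{l-1}-p^{m-2}}g_{m-2}\\
\mathrm{(E5)}&\text{type }\theta,\ l>m,\ [l]=0&a_l+p^{m-1}&v^{s-p^{l-1}-p^{m-2}}k_{m-2}\\
\mathrm{(E6)}&\text{type }\xi,\ l>m,\ [l]=m-1&e(m-1)a_{l-m+2}+2&v^{s-1-e(m-1)p^{l-m+1}}b_{m-1}
\end{array}$$}

\begin{theorem}\label{main}
Let $p>2$ and $n>3$. There is an isomorphism of graded $\Fp[u]$-modules
$$\Ext^1M^1_{n-1}\ \cong\bigoplus_{z\text{ in }\eqref{perm}}L_\infty\langle z\rangle\ \oplus\bigoplus_{z\text{ in the tables}}L_{a(z)}\langle z\rangle$$
which matches the elements $z/u$ on the two sides. Under it, $\delta(z/u^{a(z)})$ is a nonzero scalar multiple of $w(z)$, and the summands on the elements $v^s\zeta_n$ $(s\in\Z)$ make up $\zeta_n\Ext^0B$.
\end{theorem}

\begin{remark}\label{compare}
We compare Theorem \ref{main} with the main theorem of \cite{ks} in its arXiv version. The sets $H$, $K$, $G$ printed there overlap and omit some pairs, and we read them as in our first table. The two statements then agree except for the lengths in the following cases:
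\begin{itemize}
\item the last lines of (GB) and (K), and (G) with $[i]=1$;
\item (E4), (E5), and type $\xi$ with $l\ge m-1$.
\end{itemize}
Distinct elements $z$ have distinct degrees, so the lengths are invariants of the graded module. Two of the discrepancies can be checked quickly.

(1) Both papers give $v^{p^m}h_0$ the target $v^{(p-2)p^{m-1}}g_{m-1}$. In units of $2p-2$, the degrees of $t_1$, $u$, $v$ are $1$, $e(m)$, $pe(m)+1$. This forces the length $2p^m-p+1$, whereas \cite{ks} has $2p^m$.

(2) In \cite{ks}, the elements $v^{e(l)}h_{m-1}$ with $l\ge m$ all have the same finite length. The cocycle $\xi$ of Lemma \ref{xi}, multiplied by $v^{-\ep p^l}$, shows that the length is at least $p^l$.

The targets listed in \cite[\S2]{ks} are also not all distinct. For example, $K$ and $(0,n-2)$ share multiples of $k_{n-2}$. We check this point for our tables in Lemma \ref{distinct}.
\end{remark}

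The proof is organized around a bidiagonal matrix $P$, which records the $p$-series, and the torsion point $y=(-u/v)^{1/(p-1)}$, which gives $P^{-1}$ in closed form. Multiplication by $P^{-1}$ produces substitutes for the elements $x_i$ of \cite{mrw}, together with several terms of their coboundaries. With these, each differential comes from a short explicit cochain. The long Massey products of \cite[\S5]{ks} are replaced by a trace.

Several ingredients are borrowed. Lemma \ref{key} is the method of \cite[Remark 3.11]{mrw}. Propagating differentials by $p$th powers is standard \cite{mrw,ks,pv}. Our arguments for (Z), (H) and (E0) are essentially those of \cite{ks}. The cochain for (B) is an explicit form of their use of $\beta P^0$; compare the truncated logarithm in \cite{pv}. The trace is modelled on the construction of $\zeta_{n-1}$ from the determinant \cite[\S6.3]{book}. The point $y$ reflects the \'etale quotient that the $p$-divisible group acquires when $u$ is inverted, a situation studied in \cite{g,bm}.

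\section{Bockstein spectral sequence}

Let $\widehat\Omega^*$ be the cobar complex of $(A,\Gamma)$, completed at $u$ in each internal degree. It is a cosimplicial ring without $u$-torsion. The complexes $\widehat\Omega^*/u$ and $u^{-1}\widehat\Omega^*/\widehat\Omega^*$ compute $\Ext^*K(n)_*$ and $\Ext^*B$. All cochains will be homogeneous. For cocycles $z$ and $w$ of $\widehat\Omega^*/u$, we write $z\ar aw$ if there are $c\in\widehat\Omega^*$ and $\mu\in\Fp^\times$ with
\begin{equation}\label{arrow}
c\equiv z \bmod u,\qquad dc\equiv \mu u^aw\bmod u^{a+1}.
\end{equation}

\begin{lemma}\label{key}
Let $Z$ be a set of cocycles giving a basis of $\Ext^qK(n)_*/\operatorname{Im}\delta$. Suppose that each $z\in Z$ either lifts to a cocycle of $\widehat\Omega^q$, in which case we put $a(z)=\infty$, or satisfies $z\ar{a(z)}w(z)$. If the classes $w(z)$ are linearly independent, then $\Ext^qB\cong\bigoplus_zL_{a(z)}\langle z\rangle$, and the $w(z)$ span $\delta(\Ext^qB)$.
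\end{lemma}

\begin{proof}
Map the direct sum to $\Ext^qB$ by $\phi(z/u^k)=c/u^k$, where $c$ is the given lift of $z$. This is bijective on the kernels of $u$, so it is injective. Suppose that $ux=\phi(x_1)$. Then $\delta\phi(x_1)=0$, and the independence of the $w(z)$ gives $x_1=ux_2$. The element $x-\phi(x_2)$ is killed by $u$, so $x$ lies in the image of $\phi$. Induction on the power of $u$ that kills $x$ shows that $\phi$ is onto.
\end{proof}

\begin{lemma}\label{distinct}
The targets in the two tables are linearly independent.
\end{lemma}

\begin{proof}
Up to sign, each target is $v^S$ times a generator in Theorem \ref{E1}. So it suffices to show that no two coincide.

Within a family, the target determines $z$ once it determines $i$, or $l$ and the type. In the first table, the cases with a generator of subscript $m$ are recognized by that subscript. In the other cases $i$ is read off from $\nu(S)$, or from $\nu(S-1)$ in the last line of (K). In (E1), $l=1$ exactly when $p\mid S$; otherwise $S$ has the same type as $s$, with $l-1$ in place of $l$, because $l\ne m$. In (E3), the residue of $S+1-e(m-1)$ modulo $p^m$ is $-p^{m-1}$ for $l=m$ and type $\theta$, zero for $l=m$ and type $\xi$, and $p^{m-1}$ for $l>m$. In the last case $\nu(S+1-\ep)=l-1$. In (E4) and (E5) we have $\nu(S-e(m-2))=l-1$, and in (E6) we have $\nu(S+1-\ep)=l-m+1$.

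Now compare different families. The generators involving $\zeta_n$ or the subscript $m$, and the generator $k_{m-1}$, each occur in only one family.

Consider the other $b_j$, $g_j$ and $k_j$. The lowest nonzero $p$-adic digit of $S$ is $p-2$ in (GB) and $p-1$ in (G). Throughout the first table $p^j\mid S$. This fails in the second: $S\equiv1\bmod p$ when $j=m-2\ge1$, and $S\equiv p\bmod p^2$ when $j=m-1\ge2$. Modulo $p^{m-1}$, the exponent $S$ is $e(m-2)-p^{m-2}$ in (E2) and $e(m-2)$ in (E4).

It remains to consider products of two $h_j$ with subscripts less than $m$. We sort them by $S$ modulo $p$. The residue $-1$ occurs only in (H) with $i=1$. The residue $0$ occurs in (H) with $i>1$, where the product is never $\pm h_0\ox h_{m-1}$, and in (E1) with $l=1$, where it always is. The residue $1$ occurs in (K) and in (E1) with $l>1$. If these have the same product, then $[l]=1$, and $S$ modulo $p^2$ is $1$ in (K) and $1+p$ in (E1).
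\end{proof}

\begin{proof}[Proof of Theorems \ref{H0} and \ref{main}]
Corollary \ref{pair} below gives $v^s\ar{a_i}v^s\lambda_i$ for $i=\nu(s)$. These targets are distinct basis elements, so Lemma \ref{key} yields Theorem \ref{H0}.

The $h_j$ are cocycles of $\widehat\Omega^1$, and the other elements of \eqref{perm} lift to cocycles by Lemmas \ref{ZHB} and \ref{theta}. The relations $z\ar{a(z)}w(z)$ are proved in Lemmas \ref{ZHB}, \ref{GK} and \ref{E}. Theorem \ref{main} now follows from Lemmas \ref{key} and \ref{distinct}. The assertion about $\zeta_n\Ext^0B$ holds because the lifts used for (Z) are products with a fixed lift of $\zeta_n$.
\end{proof}

\section{The torsion point and the zeroth line}

We write $x'=\eta_R(x)$, so that $dx=x'-x$ on $0$-cochains and $dx=1\ox x-\Delta x+x\ox1$ on $1$-cochains. The differential commutes with $p$th powers. The superscript $(m)$ on a matrix or a power series raises each entry or coefficient to the power $p^m$.

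Let $F$ be the $p$-typical formal group law over $A$. We use the following standard facts \cite[\S4.3 and Appendix A2]{book}. The law $F$ is additive below degree $p^m$, its inverse is $-x$, and $[p](x)=V(x^{p^m})$ with $V(x)=ux+_Fvx^p$. The series $f(x)=\sum^Ft_kx^{p^k}$, with $t_0=1$, is an isomorphism $F'\to F$. Hence
\begin{equation}\label{fV}
V\circ f^{(m)}=f\circ V'.
\end{equation}
Moreover, $u'=u$, $dv=uh_m-u^ph_0$, and
\begin{equation}\label{Delta}
\Delta t_k=\sum_{i=0}^kt_i\ox t_{k-i}^{p^i}\quad(k\le m),\qquad
\Delta t_n=\sum_{i=0}^nt_i\ox t_{n-i}^{p^i}-ub_{m-1}.
\end{equation}
Finally, $\Gamma/u=K(n)_*[t_1,t_2,\dots]/(t_k^{p^n}-v^{p^k-1}t_k)$.

Adjoin to $\widehat\Omega^*$ a $(p-1)$st root of $u$ and one of $-v$. The right unit fixes the first, and is determined on the second by being the identity modulo $u$. Thus $u^b$ and, up to a sign that will not matter, $v^s$ make sense for $b,s\in\ep\Z$. The resulting complex $\Omega^*$ is the direct sum of the subcomplexes $u^bv^s\widehat\Omega^*$ with $0\le b,s<1$. The rings $\Omega^q/u^{1/(p-1)}$ are unions of \'etale $K(n)_*$-algebras. So they and the $\Omega^q$ are reduced, and $p$th roots in them are unique.

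We compute in $u^{-1}\Omega^*$. The \emph{order} $\ord c$ is the largest $b$ with $c\in u^b\Omega^*$. A nonzero $0$-cochain $x$ is a power of $u$ times a unit, and ``modulo $x$'' means modulo $x\Omega^*$. We write $c\sim c_1$ if $c$ is a nonzero scalar multiple of $c_1$ plus terms of higher order. To prove $z\ar aw$, it is enough to find $c$ with $c\sim u^bz$ and $dc\sim u^{a+b}w$: divide by $u^b$ and project to the summand $\widehat\Omega^*$.

Put
$$y=(-u/v)^{1/(p-1)}\sim u^{-\ep}v^{\ep}.$$

\begin{lemma}\label{y}
There is an $R\in y^{p^2}\Omega^1$ with $y=\sum_{k=0}^mt_k^{p^m}y'^{p^k}+R^{p^{m-1}}$.
\end{lemma}

\begin{proof}
We have $V(x)=0$ exactly when $ux=-vx^p$. So $V'(y')=0$, and \eqref{fV} shows that $x=f^{(m)}(y')$ satisfies $ux=-vx^p$. Since $x/y\equiv1\bmod u$, it follows that $(x/y)^{p-1}=1$ and then that $x=y$. Thus $y$ is the $F^{(m)}$-sum of the terms $t_k^{p^m}y'^{p^k}$.

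Lift $F$ to $\Z_{(p)}[u,v]$, with logarithm $\sum\ell_ix^{p^i}$. In Hazewinkel's recursion $p\ell_i=\sum_{j<i}\ell_jv_{i-j}^{p^j}$, only terms with $i-j\ge m$ occur. By induction, $p^{m-1}$ divides $p^i\ell_i$ for $i>0$. The derivative of the logarithm is therefore $1$ modulo $p^{m-1}$, and so are both partial derivatives of the group law. Hence, modulo $p$, every monomial of $F(a,b)-a-b$ has the form $c\,(a^ib^j)^{p^{m-1}}$. For degree reasons, either $u\mid c$ and $i+j\ge p$, or $i+j\ge p^2$.

The corresponding monomial of $F^{(m)}$ is $(c^pa^ib^j)^{p^{m-1}}$, and $y^{p^2}$ divides $c^pa^ib^j$ whenever $y$ divides $a$ and $b$. Collect these terms, and the $t_k^{p^m}y'^{p^k}$ with $k>m$, into $R^{p^{m-1}}$.
\end{proof}

Define upper triangular matrices $T$ and $P$, indexed by $0\le i,j<m$, by
$$T_{ij}=t_{j-i}^{p^i}\quad(i\le j),\qquad P_{ii}=u^{p^i},\qquad P_{i,i+1}=v^{p^i},$$
all other entries being zero. Below degree $p^m$, \eqref{fV} says that $PT^{(m)}=TP'$. Let $Q=P^{-1}$. Since $uy+vy^p=0$, we obtain
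\begin{equation}\label{Q}
QT=T^{(m)}Q',\qquad Q_{ij}=y^{p^i}(uy)^{-p^j}\quad(i\le j).
\end{equation}
The expression $y^{p^i}(uy)^{-p^j}$ has order $e(i)-e(j+1)$. This is at least $-e(m)$, and is nonnegative for $i>j$.

For $j<m$, call a row $(X_0,\dots,X_j)$ of $0$-cochains a \emph{chain of precision $N$} if
$$dX_i\equiv\sum_{k<i}X_kT_{ki}\mod u^NX_0\qquad(0\le i\le j).$$
The first three conditions are $dX_0\equiv0$, $dX_1\equiv X_0t_1$ and $dX_2\equiv X_1t_1^p+X_0t_2$. Define rows of length $m$ by
$$\al^{[0]}_j=(uy)^{-p^j},\qquad \al^{[k+1]}=(\al^{[k]})^{(m)}Q.$$

\begin{lemma}\label{chain}
Let $\al=\al^{[k]}$. Put $N=1$ if $k=0$ and $N=p^2$ if $k>0$.
\begin{enumerate}
\item The row $\al$ is a chain of precision $N$. Up to a power of $u$, we have $\al_j\sim v^{-\ep p^{km+j}}$. Also $\al_{j-1}\sim u^{a_l}v^{-p^{l-1}}\al_j$ for $0<j<m$ and $l=km+j$.
\item For $0<j<m$ and an integer $r$ prime to $p$, the row
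$$(X_0,\dots,X_j)=(r\al_j^{r-1}\al_0,\ \dots,\ r\al_j^{r-1}\al_{j-1},\ \al_j^r)$$
is a chain of precision $N$.
\end{enumerate}
\end{lemma}

The leading exponent $s=-r\ep p^l$ of $v$ in $X_j$ runs over all $s\in\ep\Z$ with $\nu(s)=l$.

\begin{proof}
(1) Let $k=0$. The leading terms are clear. The top row of \eqref{Q} and Lemma \ref{y} give
$$y\,(\al T)_j=\al_j'\sum_{i\le j}t_i^{p^m}y'^{p^i}\equiv y\al'_j\mod\Omega^1 .$$
As $1/y=u\al_0$, the precision is $1$.

For the inductive step, put $\beta=\al^{(m)}Q$. Since $p^m>e(m)$, the diagonal of $Q$ gives the leading terms: $\beta_j\sim\al_j^{p^m}u^{-p^j}$. These are as stated, because $a_{l+m}=p^ma_l+p^j-p^{j-1}$. By \eqref{Q},
$$\beta'-\beta T=(\al'-\al T)^{(m)}Q',$$
so $\beta$ has precision $p^m-e(m)\ge p^2$.

(2) We have $d\al_j\equiv0\bmod u^{a_l}\al_j$. By the binomial theorem, $dX_i\equiv r\al_j^{r-1}d\al_i$ modulo $u^{a_l}X_{j-1}$ for all $i\le j$. The order of $u^{a_l}X_{j-1}/X_0$ is $(p^{j-1}-e(j-1))a_{km+1}\ge N$.
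\end{proof}

\begin{corollary}\label{pair}
For nonzero $s\in\ep\Z$ and $l=\nu(s)$, there is an $X\sim v^s$ with $dX\sim u^{a_l}v^s\lambda_l$. If $l>0$, we may choose $X$ together with $Y\sim u^{a_l}v^{s-p^{l-1}}$ so that
$$dX\equiv Yh_{[l-1]},\qquad dY\equiv0\mod u^NY,$$
where $N=p^{[l-1]}$ for $l\le m$ and $N=p^{[l-1]+2}$ for $l>m$.
\end{corollary}

\begin{proof}
For $l=0$ take $X=v^s$. Otherwise, raise a chain $(X_0,X_1)$ of Lemma \ref{chain}(2) to the power $p^{[l-1]}$ and rescale by a power of $u$.
\end{proof}

\section{The summands of the first table}

\begin{lemma}\label{ZHB}
The class $\zeta_n$ lifts to a cocycle, and $z\ar{a(z)}w(z)$ holds in {\rm(Z)}, {\rm(H)} and {\rm(B)}.
\end{lemma}

\begin{proof}
Every element of degree zero in $\Gamma/u$ is its own $p^n$th power. So if $c$ lifts a cocycle representing $\zeta_n$, the powers $c^{p^{nk}}$ converge to a cocycle lifting it. Multiplying this cocycle, or $h_j$, by the $X$ of Corollary \ref{pair} gives (Z) and (H).

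For (B), take $X\sim v^{p^i}$ from the corollary. The identity $C(a,b)+C(a+b,c)=C(a,b+c)+C(b,c)$ says that
$$d\,C(X,dX)=C(dX\ox1,1\ox dX).$$
The unit $X^p$ is invariant modulo $u^{pa_i}$. Therefore $c=X^{p(r-1)}C(X,dX)$ satisfies $c\sim u^{a_i}v^{rp^{i+1}}\lambda_i$ and $dc\sim u^{pa_i}v^{rp^{i+1}}C(\lambda_i\ox1,1\ox\lambda_i)$.
\end{proof}

The next identity will be used twice. Let $X$ be a $0$-cochain with $\ord dX>\ord X$, and suppose that $z$ and $Xz+\gamma$ are both $1$-cocycles. Then $d\gamma=-dX\ox z$, and the binomial theorem gives
\begin{equation}\label{quad}
d(X^rz+rX^{r-1}\gamma)=r(r-1)X^{r-2}\bigl(dX\ox\gamma+\tfrac12(dX)^2\ox z\bigr)+\cdots,
\end{equation}
where the omitted terms contain a further factor $dX/X$.

\begin{lemma}\label{GK}
The relation $z\ar{a(z)}w(z)$ holds in {\rm(E0)}, {\rm(GB)}, {\rm(K)} and {\rm(G)}.
\end{lemma}

\begin{proof}
Put $\kappa_s=h_{m-1}v'^s-su\,t_2^{p^{m-1}}v'^{s-1}$. Then
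$$d\kappa_s=-h_{m-1}\ox\bigl(d(v^s)-suh_mv'^{s-1}\bigr)+su\,t_2^{p^{m-1}}\ox d(v^{s-1}).$$
Expanding $d(v^s)=v'^s-(v'-dv)^s$ gives $d\kappa_s\equiv s(s-1)u^2v^{s-2}k_{m-1}\bmod u^3$, which is (E0). For $s=2$ it gives the sharper congruence
\begin{equation}\label{kappa}
d\kappa_2\equiv2u^2k_{m-1}+2u^pv\,h_{m-1}\ox h_0\mod u^{p+1}.
\end{equation}

Let $\al=\al^{[k]}$. Both $t_1^p$ and $d\al_2\equiv\al_1t_1^p+\al_0t_2$ are cocycles. For $r\not\equiv0,1\bmod p$, \eqref{quad} gives
\begin{equation}\label{cGB}
d\bigl((1-r)\al_1^rt_1^p+r\al_1^{r-1}d\al_2\bigr)\sim\al_1^{r-2}\al_0^2\,g_0 .
\end{equation}
This is (GB) for $i=km+1$, since $s/p^i\equiv-r\bmod p$. For a chain $(X_0,X_1,X_2)$ of Lemma \ref{chain}(2), we find from \eqref{Delta} that, modulo $uX_0$,
\begin{align}
d\bigl(X_2t_1^p+\tfrac12X_1t_1^{2p}\bigr)&\equiv X_0k_0,\label{cK}\\
d\bigl(X_2t_1+X_1(t_1^{p+1}-t_2)+X_0t_1t_2\bigr)&\equiv-2X_0g_0.\label{cG}
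\end{align}
These are (K) and (G) for $i=km+2$.

When $k=0$, the cochains on the left of \eqref{cGB} and \eqref{cK} are $p$th powers, because $\al_1$ and $\al_2$ are. Their $p$th roots give (GB) for $i=0$ and (K) for $i=1$, since $g_m^p\equiv v^{(p-1)(p+2)}g_0$ and $k_m^p\equiv v^{(p-1)(2p+1)}k_0$ modulo $u$.

Now write the relations \eqref{cGB}--\eqref{cG} in the form \eqref{arrow} and raise them to the powers $p,\dots,p^{m-1}$. This gives all the remaining cases except the last lines of (GB) and (K). In their place, the $p^{m-1}$th power gives cochains $c$ for
$$v^sh_m\ar{2a_i}v^{s-2p^{i-1}}g_{m-1}\quad([i]=0),\qquad v^sh_m\ar{a}v^Sk_{m-1}\quad([i]=1),$$
where $a=(p+1)a_{i-1}$ and $S=s-p^{i-1}-p^{i-2}$. Since $m\ge3$, the error terms of $c$ and $dc$ have order at least $p^2$ above the leading terms, and $v^s$ and $v^S$ are invariant modulo $u^{p^2}$.

Subtract $u^{-1}d(v^{s+1})$ from $c$. The leading term becomes $u^{p-1}v^sh_0$, so the length drops by $p-1$. This completes (GB). For (K), subtract also the multiple of $u^{a-2}v^S\kappa_2$ that cancels $u^av^Sk_{m-1}$ in $dc$. By \eqref{kappa}, the coboundary is then $\sim u^{a+p-2}v^{S+1}h_{m-1}\ox h_0$. The length is $a-1=a_i+a_{i-1}-p$.
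\end{proof}

\section{The summands of the second table}

In this section $\al_j=(uy)^{-p^j}$ for all $j\ge0$. We first construct the two cocycles after which the types are named. With $R$ as in Lemma \ref{y}, put
$$\xi_0=t_my'+t_ny'^p,\qquad \xi_j=\sum_{k=0}^jt_{m-j+k}^{p^j}y'^{p^k}+R^{p^{j-1}}\quad(0<j<m).$$

\begin{lemma}\label{xi}
We have
$$d\xi_j=-\sum_{j<i<m}T_{ji}\ox\xi_i\quad(j>0),\qquad
d\xi_0\equiv uy^pb_{m-1}-\sum_{0<i<m}t_i\ox\xi_i\mod y^{p^2}.$$
In particular, $\xi=\xi_{m-1}\sim yh_{m-1}\sim u^{-\ep}v^\ep h_{m-1}$ is a cocycle.
\end{lemma}

\begin{proof}
For $0<r<m$ put $Z_r=y-\sum_{k<r}t_k^{p^m}y'^{p^k}$. By \eqref{Delta},
$$\Delta Z_r=y-\sum_{i<r}t_i^{p^m}\ox(y-Z_{r-i})^{p^i}=Z_r\ox1+\sum_{i<r}t_i^{p^m}\ox Z_{r-i}^{p^i}.$$
Lemma \ref{y} says that $Z_r=\xi_{m-r}^{p^r}$. Taking $p^r$th roots gives the first formula.

Modulo $y^{p^2}$ we have $\xi_i\equiv t_{m-i}^{p^i}y'+t_{n-i}^{p^i}y'^p$, $y\equiv y'+t_1^{p^m}y'^p$ and $y^p\equiv y'^p$. So \eqref{Delta} gives $\Delta\xi_0\equiv\sum_{i<m}t_i\ox\xi_i+\xi_0\ox1-uy^pb_{m-1}$.
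\end{proof}

Let $U$ be the lower triangular $m\times m$ matrix with $U_{ij}=t_{m+j-i}^{p^i}$ for $j\le i$.

\begin{lemma}\label{theta}
The cochain $\theta=\tr(T^{-1}UQ')$ is a cocycle, and $\theta\equiv\sum_{j<m}\al_j\xi_j$ modulo $\Omega^1$. In particular, $u^{e(m)}\theta\sim v^{e(m-1)}h_{m-1}$.
\end{lemma}

\begin{proof}
For a matrix $M$ of $1$-cochains write $M_1=M\ox1$ and $M_2=1\ox M$. By \eqref{Delta}, $\Delta T=T_1T_2$, and $\Delta U$ agrees with $T_1U_2+U_1T_2^{(m)}$ on and below the diagonal. Entries above the diagonal do not affect the trace, since $T$ and $Q$ are upper triangular. We also have $\Delta Q'=Q'_2$, and $T_2^{(m)}Q_2'T_2^{-1}=Q_1'$ by \eqref{Q}. Hence
$$\Delta\theta=\tr(T_2^{-1}U_2Q_2')+\tr(T_1^{-1}U_1T_2^{(m)}Q_2'T_2^{-1})=1\ox\theta+\theta\ox1 .$$

Let $\mathbf y$ be the column $(y^{p^i})_{i<m}$ and $\al=\al^{[0]}$. Modulo terms of nonnegative order, $Q\equiv\mathbf y\al$. Since $\al'T^{-1}\equiv\al\bmod 1/y$, we get
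$$\theta\equiv\al'T^{-1}U\mathbf y'\equiv\al U\mathbf y'\mod\Omega^1.$$
Finally, $(U\mathbf y')_j\equiv\xi_j\bmod y^{p^{j+1}}$, and $\al_jy^{p^{j+1}}$ has order zero. The term $\al_j\xi_j$ has order $-e(j+1)$, so the leading term is the one with $j=m-1$.
\end{proof}

\begin{lemma}\label{E}
The relation $z\ar{a(z)}w(z)$ holds in {\rm(E1)}--{\rm(E6)}.
\end{lemma}

\begin{proof}
Write $\tau=t_1^{p^{m-2}}$, $\sigma=t_2^{p^{m-2}}$ and $D=\al_{m-2}y$. Raising the chain $(\al_0,\al_1,\al_2)$ to the power $p^{m-2}$ gives
\begin{equation}\label{three}
d\al_{m-2}\equiv0,\quad d\al_{m-1}\equiv\al_{m-2}\tau,\quad d\al_m\equiv\al_{m-1}\tau^p+\al_{m-2}\sigma\mod u\al_{m-2}.
\end{equation}
We have $\xi\equiv y\tau^p$ and $\xi_{m-2}\equiv y\sigma$ modulo $uy$. So Lemma \ref{theta} gives
\begin{equation}\label{two}
\theta\equiv\al_{m-1}\xi+D\sigma\mod uD,\qquad D\sim u^{p^{m-1}}v^{-p^{m-2}}\al_{m-1}y .
\end{equation}

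\emph{Case} (E2). Here $s=\ep(1-rp^{m-1})$ for an integer $r\not\equiv0,1\bmod p$. Apply \eqref{quad} to $X=\al_{m-1}$ and the cocycles $\xi$ and $\theta$. It yields $c\sim\al_{m-1}^r\xi$ with $dc\sim\al_{m-1}^{r-2}\al_{m-2}^2y\,g_{m-2}$, as required.

\emph{Case} (E6). Here $l=km+m-1$ with $k>0$. Take the chain $(X_0,\dots,X_{m-1})$ of Lemma \ref{chain}(2) whose last entry has leading exponent $s-\ep$. Its precision is $p^2$. By Lemma \ref{xi}, the terms $X_jT_{ji}\ox\xi_i$ cancel in the coboundary of $c=\sum_jX_j\xi_j$, and
$$c\sim X_{m-1}y\,h_{m-1},\qquad dc\sim X_0uy^pb_{m-1}\sim u^2v^{-1}X_0y\,b_{m-1}.$$
This is (E6), since $X_0\sim u^{e(m-1)a_{km+1}}v^{-e(m-1)p^{km}}X_{m-1}$.

In the remaining cases, let $\chi$ be $\theta$ or $\xi$ according to the type of $s$. Take $X$, $Y$ and $N$ from Corollary \ref{pair} for the exponent $s-e(m-1)$ or $s-\ep$, respectively. Case (E1) is given by $X\chi$. For the others we choose a $1$-cochain $\gamma$ and put $\omega=h_{[l-1]}\ox\chi+d\gamma$. Then $c=X\chi+Y\gamma$ satisfies $c\sim X\chi$ and $dc\sim Y\omega$, provided that
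\begin{equation}\label{bounds}
\ord\chi<a_l+\ord\gamma,\qquad \ord\omega<N+\min(\ord\chi,\ord\gamma).
\end{equation}
The length is then $a_l+\ord\omega-\ord\chi$.

\emph{Case} (E3). Modulo $uy^p$ we have $dy\equiv-y^ph_m$ and $\xi\equiv\tau^py'+\sigma^py^p$. Therefore
$$\tau^p\ox\xi+d(\tfrac12\tau^{2p}y')\equiv y^pg_{m-1}\sim uv^{-1}y\,g_{m-1}.$$
For $\chi=\xi$ take $\gamma=\frac12\tau^{2p}y'$. For $\chi=\theta$, multiply this $\gamma$ by $\al_{m-1}$; by \eqref{three} and \eqref{two}, $\omega\sim\al_{m-1}y^pg_{m-1}$. In both cases $\ord\gamma=\ord\chi=\ord\omega-1$ and $N\ge p^{m-1}$, so \eqref{bounds} holds.

\emph{Case} (E4). Take $\gamma=\al_{m-1}\xi_{m-2}$. Modulo $uD$,
\begin{align*}
\tau\ox\theta&\equiv\al_{m-1}\tau\ox\xi+D(\tau^2\ox\tau^p+\tau\ox\sigma),\\
d\gamma&\equiv-\al_{m-1}\tau\ox\xi+D\,\tau\ox\sigma .
\end{align*}
Thus $\omega\equiv2Dg_{m-2}$. Here $\ord\gamma=\ord\theta=\ord\omega-p^{m-1}$ and $N=p^m$, so \eqref{bounds} holds.

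\emph{Case} (E5). Take $\gamma=D\tau^p\sigma-\al_m\xi$. Modulo $uD$,
\begin{align*}
\tau^p\ox\theta&\equiv\al_{m-1}\tau^p\ox\xi+D(\tau^{p+1}\ox\tau^p+\tau^p\ox\sigma),\\
d(\al_m\xi)&\equiv\al_{m-1}\tau^p\ox\xi+D\,\sigma\ox\tau^p,\\
d(D\tau^p\sigma)&\equiv-D(\tau^p\ox\sigma+\sigma\ox\tau^p+\tau^{p+1}\ox\tau^p+\tau\ox\tau^{2p}).
\end{align*}
Thus $\omega\equiv-2Dk_{m-2}$. Here $\ord\gamma=\ord\theta-p^m$ and $\ord\omega=\ord\theta+p^{m-1}$. Since $a_l>p^m$ and $N=p^{m+1}$, \eqref{bounds} holds again.
\end{proof}

\end{document}
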